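\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\pr}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Blow-downs and flips in generalized complex geometry}
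\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a necessary and sufficient condition for a generalized complex manifold to be the blow-up of another one along a compact generalized Poisson submanifold. The centre may have any dimension and any type, and the blow-down is unique up to isomorphism. This extends the contraction theorem of Nakano and Fujiki to generalized complex geometry. The same argument constructs the standard flips and flops. Both results come from a neighbourhood theorem for fibred submanifolds, which makes the structure holomorphic along the fibres to infinite order. It needs no convexity, allows non-Abelian conormal algebras, and applies where no holomorphic gauge exists. As an application, a divisor in the complex locus that satisfies the classical contraction criterion can be blown down exactly when the class of the twisting three-form on it descends to the centre.
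\end{abstract}

\tableofcontents

\section{Introduction}

Once a geometry has a blow-up, one wants to recognise the manifolds it produces. For complex manifolds this was achieved by Nakano and Fujiki \cite{Nak,FN}, after Castelnuovo and Grauert \cite{Gra}. A smooth divisor is the exceptional divisor of a blow-up exactly when it is a bundle of projective spaces and its normal bundle has degree $-1$ on the fibres. Their theorem also yields the standard flips and flops, and so supplies the elementary moves of bimeromorphic geometry.

Generalized complex blow-ups were constructed by Cavalcanti and Gualtieri in dimension four \cite{CG}, and by Bailey, Cavalcanti and van der Leer Dur\'an along generalized Poisson submanifolds in all dimensions \cite{BCD1}. We know of two converses, and in both the centre is a point. In \cite{CG} a spherical brane in a four-manifold is contracted, provided that it meets the complex locus in one nondegenerate point. In \cite{BCD2} the divisor is an Abelian Poisson brane isomorphic to $\CP^{n-1}$, with normal bundle $\cO(-1)$. The contraction of symplectic spheres, used in \cite{CW}, is a different operation and is not considered here.

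The method of \cite{BCD2} is to find a holomorphic gauge near the divisor, that is, a two-form which turns the structure into a holomorphic Poisson structure, and then to contract holomorphically. Its authors point out that the method also applies to larger centres. It cannot reach all of them. A holomorphic gauge forces the symplectic leaves to have dimension divisible by four, and it can be obstructed even when the leaves are points (Example \ref{ex:nogauge}).

Our aim is a criterion that covers every centre. It is phrased in terms of \emph{polarized relative branes} (Definitions \ref{def:rel} and \ref{def:pol}). These are submanifolds that fibre over another generalized complex manifold, with fibres that are complex manifolds in a way compatible with the ambient structure. The following is stated precisely as Theorem \ref{thm:down}.

\begin{ithm}
A compact submanifold $Z$ of real codimension two in a generalized complex manifold is the exceptional divisor of a generalized complex blow-up if and only if it is a polarized relative brane whose fibres are projective spaces on which the normal bundle is $\cO(-1)$. These data determine the blow-down up to isomorphism.
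\end{ithm}

In higher codimension the same proof gives Theorem \ref{thm:flip}. Its simplest case is the conifold flop of a generalized complex six-manifold.

\begin{ithm}
Let $a,b\geq2$. A polarized relative brane with fibres $\CP^{a-1}$ and fibrewise normal bundle $\cO(-1)^{\oplus b}$ can be replaced by one with fibres $\CP^{b-1}$ and fibrewise normal bundle $\cO(-1)^{\oplus a}$, leaving the generalized complex structure on its complement unchanged.
\end{ithm}

Inside the complex locus the criterion reduces to the classical one and a single topological condition (Theorem \ref{thm:locus}).

\begin{ithm}
Let $Z$ be a compact generalized Poisson divisor in the complex locus of $(M,H,\J)$, and $q\colon Z\to Y$ a holomorphic bundle of projective spaces on whose fibres the normal bundle has degree $-1$. Then $Z$ can be blown down along $q$ if and only if $[H]|_Z\in q^*H^3(Y;\R)$.
\end{ithm}

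Two observations replace the Nash--Moser argument of \cite{BCD2}. The structure only has to be holomorphic along the fibres over the centre. It also only has to be so to infinite order along $Z$, because an error that vanishes to infinite order passes smoothly through a blow-down or a flip. Theorem \ref{thm:normal} provides such a normal form. We do not prove that the error can be removed, and we do not treat contractions with singular image.

The normal form is built order by order, as in Grauert's study of formal neighbourhoods \cite{Gra}. The induction uses a weighting, in the spirit of \cite{LM}, which shifts covectors relative to vectors. That shift comes from the rescaling used at a point in \cite{Bai,BCD2}. Here the directions along the centre are placed halfway between the two, which is what allows centres of any type. The use of Hartogs' theorem to push a Poisson bivector down goes back to Polishchuk \cite{Pol}.

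Section \ref{sec:gc} fixes conventions and introduces relative branes. Section \ref{sec:weights} sets up the weighting and the Dolbeault theory that we need. The main theorems are stated in Section \ref{sec:main}, applied in Section \ref{sec:app} and proved in Section \ref{sec:proof}.

\section{Generalized complex geometry}\label{sec:gc}

We refer to \cite{Gua} for background. All submanifolds are embedded, compact and without boundary. A tensor is \emph{flat} along a submanifold if it vanishes there to infinite order. Functions and sections are complex valued unless we call them real.

\subsection{The Courant bracket and its symmetries}

Let $H$ be a closed three-form on $M$. The bundle $\T M=TM\oplus T^*M$ has the anchor $\pi_T\colon\T M\to TM$, and the pairing and bracket
\[
\pr{X+\xi,X'+\xi'}=\tfrac12(\xi(X')+\xi'(X)),\qquad
\br{X+\xi,X'+\xi'}=[X,X']+\mathcal L_X\xi'-\iota_{X'}d\xi-\iota_{X'}\iota_XH .
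\]
They satisfy $\br{u,v}+\br{v,u}=2d\pr{u,v}$ and
\begin{equation}\label{eq:leibniz}
\br{fu,gv}=fg\br{u,v}+f(\pi_T(u)g)v-g(\pi_T(v)f)u+2g\pr{u,v}df .
\end{equation}
The operator $\ad_u=\br{u,\cdot}$ is a derivation of the bracket and of the pairing, and $\ad_{df}=0$. A two-form $B$ acts by $e^B(X+\xi)=X+\xi+\iota_XB$, carrying the bracket of $H$ to that of $H+dB$. An \emph{isomorphism} is a composite of a diffeomorphism and the action of a real two-form that intertwines the given structures. A real section $u$ generates a local flow of automorphisms $G_t$, with $\frac{d}{dt}G_t=\ad_u G_t$ on sections.

A \emph{generalized complex structure} is an orthogonal complex structure $\J$ on $\T M$ whose $+i$-eigenbundle $L$ is involutive. Equivalently, it is an involutive maximal isotropic $L\subset\T M_\C$ with $L\cap\overline L=0$. For a holomorphic Poisson structure $(I,\sigma)$, the bundle $L$ is spanned by the $\del_{\bar z}$ and the $dz+\sigma(dz)$. In that case $\J(X+\xi)=-IX+Q\xi+I^*\xi$, where $Q=-4\operatorname{Im}\sigma$. The \emph{complex locus} is the set of points at which $\J$ preserves $T^*M$.

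\subsection{Blow-ups}\label{sec:blowup}

A submanifold $Y\subset M$ is \emph{generalized Poisson} if $\J$ preserves $N^*Y$. It then inherits a generalized complex structure $\J_Y$ on $\T Y=(N^*Y)^\perp/N^*Y$. We recall the following from \cite{Bai,BCD1}.

Near each point of $Y$ the structure is isomorphic to the product of a symplectic ball $D$ and a holomorphic Poisson manifold, with $Y=D\times Y'$ for a holomorphic Poisson submanifold $Y'$. The holomorphic functions vanishing on $Y'$ generate an ideal $I_Y$ of smooth functions, which does not depend on this description. The local blow-ups along $Y'$ glue to a smooth map $\kappa\colon\widetilde M\to M$, which is determined by $I_Y$.

If $\J$ extends from $M\setminus Y$ to $(\widetilde M,\kappa^*H)$, we call the result, or anything isomorphic to it, the \emph{generalized complex blow-up} of $M$ along $Y$. It is shown in \cite{BCD1} that this happens exactly when the conormal Lie algebras of $Y$ are degenerate. We will not need that fact. We always take $Y$ of real codimension at least four.

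The next lemma adapts the Taylor series argument used in \cite{BCD1} to define $I_Y$.

\begin{lem}\label{lem:ideal}
Let $(y,z_1,\dots,z_a)$ be coordinates, with $y$ real and $z$ complex, in which a generalized Poisson submanifold $Y$ is $\{z=0\}$. If each $\del_{\bar z_j}$ differs from a section of $L$ by a section flat along $Y$, then $z_1,\dots,z_a$ generate $I_Y$.
\end{lem}
\begin{proof}
Let $z'_1,\dots,z'_a$ be holomorphic coordinates defining $Y'$ in a local product. A flat function $f$ equals $\sum z_j(\bar z_jf/|z|^2)$. So it lies in the ideal $(z)$, and likewise in $(z')=I_Y$. The product description shows that the anchors of sections of $L$ preserve $I_Y$. Hence so do the $\del_{\bar z_j}$, and all pure $\bar z$-derivatives of $z'$ vanish on $Y$. By Borel's lemma and the remark on flat functions, $z'=Az$ for a smooth matrix $A$. It is invertible along $Y$ because the $dz'_j$ are independent.
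\end{proof}

\subsection{Relative branes}

Let $i\colon Z\to M$ be a submanifold with normal bundle $N$. Let $q\colon Z\to Y$ be a surjective submersion with vertical bundle $V$, and $(H_Y,\J_Y)$ a generalized complex structure on $Y$. For a real two-form $F$ on $Z$ with $dF=i^*H-q^*H_Y$, set
\[
\tau=\{X+\xi\in\T M|_Z \mid X\in V,\ i^*\xi=\iota_XF\}.
\]
This is an isotropic extension of $V$ by $N^*$. Its orthogonal $\tau^\perp$ consists of those $X+\xi$ with $X\in TZ$ and $i^*\xi-\iota_XF=q^*\eta$ for some $\eta$. Sending such an element to $q_*X+\eta$ identifies $\tau^\perp/\tau$ with $q^*\T Y$.

\begin{defn}\label{def:rel}
$(Z,q,F)$ is a \emph{relative brane} over $Y$ if $\J$ preserves $\tau$ and induces $q^*\J_Y$ on $\tau^\perp/\tau$.
\end{defn}

When $Y$ is a point, this is a brane in the sense of \cite{Gua}. When $q$ is the identity, it is a generalized Poisson submanifold. In general it is an instance of the reduction data studied in \cite{BCG,Zam}.

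Sections of $\T M$ that lie in $\tau$ along $Z$ are closed under the bracket. Indeed, acting by a two-form we may take $F=0$ and $i^*H=q^*H_Y$, and then the claim is visible in the formula for the bracket. Therefore $\ell=\tau_\C\cap L$ is a complex Lie algebroid over $Z$, with anchor in $V_\C$.

\begin{defn}\label{def:pol}
A \emph{polarization} of a relative brane is a $\J$-invariant complement $K$ of $N^*$ in $\tau$ such that $K^{0,1}=K_\C\cap L$ is a subalgebroid of $\ell$.
\end{defn}

A polarization makes each fibre of $q$ a complex manifold, with $V^{0,1}=\pi_T(K^{0,1})$. It also makes $N^*=\tau/K$ a complex vector bundle, with $N^{*1,0}=\ell/K^{0,1}$. The bracket with $K^{0,1}$ is a flat $V^{0,1}$-connection on this quotient, so $N$ is holomorphic along the fibres.

\begin{defn}
A polarized relative brane has \emph{signature $(a,b)$} if every fibre is biholomorphic to $\CP^{a-1}$, with $N$ restricting to $\cO(-1)^{\oplus b}$.
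\end{defn}

\begin{lem}\label{lem:necessary}
Let $\kappa\colon\widetilde M\to M$ be a generalized complex blow-up along $Y$, of real codimension $2a$. Then $Z=\kappa^{-1}(Y)$, with $q=\kappa|_Z$, $F=0$ and $K=V$, is a polarized relative brane of signature $(a,1)$. The induced holomorphic structures are the usual ones on the projectivized normal spaces of $Y$ and their tautological bundles.
\end{lem}
\begin{proof}
The assertions are local over $Y$. They are unaffected by a symplectic factor, and by acting with a two-form on $M$ and its pullbacks to $\widetilde M$ and $Y$. So we may assume that $\kappa$ is a holomorphic Poisson map, and write $\widetilde Q,Q,Q_Y$ for the three real Poisson structures.

Let $\xi$ be a covector of $\widetilde M$ with $i^*\xi=q^*\eta$. It kills $V=\ker d\kappa$, so $\xi=\kappa^*\xi'$ with $\xi'|_{TY}=\eta$. Then $\kappa_*\widetilde Q\xi=Q\xi'=Q_Y\eta$. Since $\kappa_*^{-1}(TY)=TZ$, the vector $\widetilde Q\xi$ is tangent to $Z$ and projects to $Q_Y\eta$. As $q$ is holomorphic, this gives Definition \ref{def:rel}. Finally, $V^{0,1}\subset L$ is involutive, and it acts on holomorphic conormal sections by the usual $\delbar$-operator.
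\end{proof}

Note that $Z$ need not be generalized Poisson. For example, the exceptional sphere over a nondegenerate complex point of a four-manifold is Lagrangian away from one point \cite{CG}.

\section{Weights along a relative brane}\label{sec:weights}

Fix a polarized relative brane. Let $X$ be the total space of $N$ and $p\colon X\to Y$ the projection, and equip $X$ with the three-form $p^*H_Y$. The fibres of $p$ are complex manifolds, with tangent bundle $W=\ker dp$. By the complex Frobenius theorem \cite{Nir}, $X$ has local coordinates $(y,x,w)$ of the following kind: $y$ are real coordinates on $Y$, $x$ are holomorphic coordinates on the fibres of $q$, and $w$ are linear coordinates on $N$, holomorphic along the fibres of $p$. We write $\Omega^{0,j}$ and $\delbar$ for the Dolbeault complex along these fibres.

\subsection{The filtration}

Choose a complement to $W$ in $TX$ that is invariant under multiplication by $\C^*$. One can be obtained by patching the local lifts $\del_y$ with a partition of unity on $Z$. It gives a splitting and a maximal isotropic subbundle
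\begin{equation}\label{eq:split}
\T X=W\oplus W^*\oplus p^*\T Y,\qquad C=W^{1,0}\oplus W^{*0,1}\oplus p^*\overline{L_Y}.
\end{equation}
A tensor has \emph{weight} $m$ if its pullback under multiplication by $t>0$ is $t^m$ times itself. The Taylor series of any tensor along $Z$ is a formal sum of tensors of pure weight, each defined on all of $X$. To an object of weight $m$ we assign a \emph{degree} as follows:
\[
\begin{array}{c|cccc}
 &\text{function}&\text{section of }W^*&\text{section of }p^*\T Y&\text{section of }W\\ \hline
\text{degree}&2m&2m&2m+1&2m+2
\end{array}
\]
Let $\cF^r$ be the space of sections of $\T X_\C$ near $Z$ whose Taylor series has only terms of degree at least $r$. On $X$ we put $\tau=V\oplus N^*$, and we write $\fm$ for the ideal of $Z$. Then $\cF^0$ contains all sections, and
\begin{equation}\label{eq:filt}
\cF^1=\{u \mid u|_Z\in\tau^\perp_\C\},\qquad \cF^2=\{u\mid u|_Z\in\tau_\C\},\qquad \cF^{r+2}=\fm\cF^r\quad(r\geq1).
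\end{equation}
So the filtration does not depend on the splitting. It is preserved by every bundle endomorphism that preserves the flag $\tau\subset\tau^\perp$ along $Z$.

\begin{lem}\label{lem:filt}
If $u\in\cF^r$ and $u'\in\cF^s$, then $\pr{u,u'}$ has degree at least $r+s-2$ and $\br{u,u'}\in\cF^{r+s-2}$. If a function $f$ has degree at least $r$, then $df\in\cF^r$.
\end{lem}
\begin{proof}
By \eqref{eq:filt} we may compute degrees in the coordinate frame. There $\del_w,dx$ have degree $0$, the sections $\del_y,dy$ have degree $1$, and $\del_x,dw$ have degree $2$, with the same degrees for the conjugates. Two frame elements pair nontrivially only if their degrees add up to $2$. The anchor of a frame element of degree $j$ raises the degree of a function by at least $j-2$. This proves the claims about the pairing and about $df$. The only nonzero brackets of frame elements are those of two $\del_y$, and these are combinations of the $dy$. Now apply \eqref{eq:leibniz}.
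\end{proof}

\begin{lem}\label{lem:flow}
Let $u\in\cF^{r+2}$ be real, with $r\geq1$. Its time-one flow $G$ is defined near $Z$, fixes the points of $Z$, and acts on Taylor series as $\sum_j\ad_u^j/j!$. In particular $G-1$ raises degrees by at least $r$, and $G-1-\ad_u$ by at least $2r$.
\end{lem}
\begin{proof}
The section $u$ vanishes on $Z$. So $G_t$ exists near $Z$ for $0\le t\le1$ and preserves orders of vanishing along $Z$. By Lemma \ref{lem:filt}, $\ad_u^j$ raises degrees by at least $jr$. Hence the remainder in Taylor's formula for $t\mapsto G_tv$ vanishes along $Z$ to an order that tends to infinity with the number of terms.
\end{proof}

\subsection{Dolbeault theory in a fixed weight}

Consider the following condition on each fibre $P$ of $q$:
\begin{equation}\label{eq:van}
\begin{gathered}
H^1(P,S^mN^*)=H^1(P,TP\otimes S^mN^*)=0,\\
H^1(P,N\otimes S^{m+1}N^*)=H^2(P,S^{m+1}N^*)=0
\end{gathered}
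\qquad\text{for all }m\geq1 .
\end{equation}
It holds in every signature $(a,b)$, because $\cO(m)$ and $T\CP^{a-1}\otimes\cO(m)$ have no higher cohomology for $m\geq0$.

\begin{lem}\label{lem:dolb}
Assume \eqref{eq:van} and let $m\geq1$. Let $\alpha$ be a $\delbar$-closed form on $X$, either of weight $m$ in $\Omega^{0,1}$, $\Omega^{0,1}(p^*\overline{L_Y})$ or $\Omega^{0,1}(W^{1,0})$, or of weight $m+1$ in $\Omega^{0,2}$. Then $\alpha$ has a $\delbar$-primitive of the same weight. It can be chosen linearly in $\alpha$, and smoothly in any further parameters.
\end{lem}
\begin{proof}
The coefficients of $\alpha$ are polynomials in $w$ and $\bar w$. Split $\alpha$ according to its total degree $k$ in $\bar w$ and $d\bar w$. Let $\iota$ be contraction with $\sum\bar w_j\del_{\bar w_j}$. Then $\delbar\iota+\iota\delbar$ acts on the $k$-th part as multiplication by $k$, so $\iota/k$ gives a primitive when $k>0$.

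The part with $k=0$ is a form on the fibres $P$, with values in a holomorphic vector bundle. In the four cases this bundle is $S^mN^*$, a sum of copies of $S^mN^*$, an extension of $TP\otimes S^mN^*$ by $N\otimes S^{m+1}N^*$, and $S^{m+1}N^*$. By \eqref{eq:van} the relevant Dolbeault Laplacian $\Delta$ is invertible on every fibre. Its inverse depends smoothly on the fibre \cite{KS}, and we apply $\delbar^*\Delta^{-1}$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{The neighbourhood theorem}

\begin{defn}
A \emph{chart} for a polarized relative brane is the germ along $Z$ of an isomorphism $\Phi=e^{-B}\varphi_*\colon\T X\to\T M$. Here $\varphi$ is a tubular embedding inducing the identity on $Z$ and $N$, and $B$ is a real two-form with
\[
\varphi^*(H+dB)=p^*H_Y,\qquad i^*B=-F,\qquad \Phi(V)=K .
\]
The chart is \emph{adapted} if $W^{0,1}\subset\Phi^{-1}L$ along $Z$. It is \emph{normal} if every section of $W^{0,1}$ differs from a section of $\Phi^{-1}L$ by a section flat along $Z$.
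\end{defn}

\begin{thm}\label{thm:normal}
A polarized relative brane satisfying \eqref{eq:van} has a normal chart. Any two normal charts are joined by a smooth path of normal charts.
\end{thm}

\begin{rem}
If $q$ is the identity, then $K=0$ and \eqref{eq:van} is empty. So every generalized Poisson submanifold has a normal chart, with no further hypothesis.
\end{rem}

\subsection{Flips and blow-downs}

Let $Z$ have signature $(a,b)$. Write $E_-$ for the total space of $\cO(-1)\otimes\C^b$ over $\CP^{a-1}$, and $E_+$ for that of $\C^a\otimes\cO(-1)$ over $\CP^{b-1}$. In both, the complement of the zero section is the set $E^\circ$ of rank one tensors in $\C^a\otimes\C^b$.

The map $X\to Y$ is a smooth bundle with fibre $E_-$ and structure group $(GL_a\times GL_b)/\C^*$. To see this, take an $a$-th root $\cO(1)$ of $\det V^{1,0}$ over a ball in $Y$. The spaces $H^0(P,\cO(1))$ and $H^0(P,N\otimes\cO(1))$ form smooth vector bundles \cite{KS}, and frames for them trivialize $X$.

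Put $X_-=X$ and $Z_-=Z$. Let $X_+\to Y$ be the associated bundle with fibre $E_+$, and $Z_+\subset X_+$ the union of the zero sections. Then $X_-\setminus Z_-=X_+\setminus Z_+$. Given a chart, we use $\varphi$ to glue a neighbourhood of $Z_+$ to $M\setminus Z$, and call the result $M_+$. After extending $B$ to $M$ by a cut-off, the form $H+dB$ equals $p^*H_Y$ near $Z$. It therefore extends to a closed form $H_+$ on $M_+$.

\begin{thm}\label{thm:flip}
Let $Z\subset(M,H,\J)$ be a polarized relative brane of signature $(a,b)$, with $a\geq2$ and $b\geq1$. For every normal chart, $e^B\J e^{-B}$ extends from $M\setminus Z$ to a generalized complex structure on $(M_+,H_+)$. In it, $Z_+$ is a polarized relative brane over $Y$ of signature $(b,a)$. Up to isomorphism, the pair $(M_+,Z_+)$ does not depend on the normal chart.
\end{thm}

For $b=1$ we have $E_+=\C^a$ and $Z_+=Y$. This leads to the contraction criterion.

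\begin{thm}\label{thm:down}
Let $Z$ be a submanifold of a generalized complex manifold $M$, and $q\colon Z\to Y$ a surjective submersion. The following are equivalent.
\begin{itemize}
\item[i)] $M$ is the generalized complex blow-up of a manifold $M'$ along a generalized Poisson submanifold $Y$, with exceptional divisor $q\colon Z\to Y$.
\item[ii)] $q\colon Z\to Y$ admits the structure of a polarized relative brane of signature $(a,1)$, for some $a\geq2$.
\end{itemize}
Moreover, each structure as in ii) arises through Lemma \ref{lem:necessary} from a pair $(M',Y)$, and this pair is unique up to isomorphism.
\end{thm}

\section{Applications}\label{sec:app}

\subsection{Divisors in the complex locus}

A generalized Poisson submanifold inside the complex locus inherits a structure of complex type, and so is a complex manifold.

\begin{thm}\label{thm:locus}
Let $Z$ be a generalized Poisson submanifold of real codimension two, contained in the complex locus of $(M,H,\J)$. Let $q\colon Z\to Y$ be a holomorphic $\CP^{a-1}$-bundle, with $a\geq2$, on whose fibres $N^{*1,0}$ has degree $1$. Then $q\colon Z\to Y$ is the exceptional divisor of a generalized complex blow-up if and only if $[i^*H]\in q^*H^3(Y;\R)$.
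\end{thm}
\begin{proof}
The condition is necessary, because the class of the three-form on a blow-up is a pullback.

Conversely, choose $F_0$ and a closed $H_Y$ with $dF_0=i^*H-q^*H_Y$. Write
\[
e^{-F_0}L_Z=e^\alpha(T^{0,1}Z\oplus T^{*1,0}Z),
\]
with $\alpha$ a $(0,2)$-form on $Z$. In this paragraph $\delbar$ is the Dolbeault operator of $Z$ or of $Y$. Involutivity says that $\delbar\alpha=q^*H_Y^{0,3}$. Since $q^*\colon H^{0,j}(Y)\to H^{0,j}(Z)$ is an isomorphism for all $j$, we have
\[
\alpha=q^*\alpha_Y+\delbar\zeta,\qquad \delbar\alpha_Y=H_Y^{0,3}
\]
for some $\alpha_Y$ and $\zeta$. Put $F=F_0+d(\zeta+\bar\zeta)$. Let $\J_Y$ be the transform of the complex structure of $Y$ by $\alpha_Y+\bar\alpha_Y$, which is integrable for $H_Y$. Then $e^{-F}L_Z$ is the transform of the complex structure of $Z$ by the pullback of the same form. As $q$ is holomorphic and $\J$ preserves $N^*$, the triple $(Z,q,F)$ is a relative brane.

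The algebroid $\ell$ is an extension of $V^{0,1}$ by $N^{*1,0}$. The kernel has rank one, so it is Abelian and carries a flat $V^{0,1}$-connection. On each fibre it is $\cO(1)$. The curvature of a splitting of $\ell$ is a closed fibrewise $(0,2)$-form with values in $\cO(1)$. Since $H^2(\CP^{a-1},\cO(1))=0$, this form has a primitive, smooth over $Y$ as in Lemma \ref{lem:dolb}. Subtracting the primitive gives a splitting whose image $K^{0,1}$ is a subalgebroid. The real points of $K^{0,1}\oplus\overline{K^{0,1}}$ form a polarization of signature $(a,1)$, and Theorem \ref{thm:down} applies.
\end{proof}

When $Y$ is a point the condition is empty, and we recover the blow-down theorem of \cite{BCD2}. In the next two examples $\widetilde{\C^2}$ is the blow-up of $\C^2$ at the origin.

\begin{ex}
Let $Y$ be an elliptic curve with a nonzero real harmonic one-form $\eta$. Let $\omega$ be the pullback to $\widetilde{\C^2}$ of an area form on $\CP^1$. The complex structure of $Y\times\widetilde{\C^2}$ is generalized complex for $H=\eta\wedge\omega$. The divisor $Y\times\CP^1$ contracts holomorphically onto $Y$, but this contraction is not a generalized complex blow-down.
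\end{ex}

\begin{ex}\label{ex:nogauge}
Let $Y$ be a compact complex manifold with a $\delbar$-closed $(0,2)$-form whose class is not in the image of $H^2(Y;\R)$, and deform its complex structure by this form. Such $Y$ exist, and they have no holomorphic gauge \cite[Section 5.3]{BCD2}. The divisor $Y\times\CP^1\subset Y\times\widetilde{\C^2}$ can be blown down. No neighbourhood of it has a holomorphic gauge, since that would restrict to one on $Y$.
\end{ex}

\subsection{Branes fibred by spheres}

Suppose that the fibres of a relative brane are surfaces. Since $\pi_T(\ell)+\pi_T(\bar\ell)=V_\C$, at each point $\pi_T(\ell)$ is either all of $V_\C$ or the $(0,1)$-line of a complex structure on $V$. Call an orientation of $V$ \emph{coherent} if it agrees with this complex structure at every point of the second kind.

\begin{thm}
Let $Z$ be a relative brane of real codimension two whose fibres are coherently oriented two-spheres. If $c_1(\ell)$ has degree $-1$ on the fibres, then $Z$ can be blown down onto $Y$.
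\end{thm}
\begin{proof}
An oriented area form on $V$ defines a Hermitian form of signature $(1,1)$ on $V_\C$. We choose its sign so that its positive lines are the $(0,1)$-lines of the complex structures inducing the given orientation. By coherence, its pullback to $\ell$ has exactly one positive eigenvalue at each point, with respect to any auxiliary metric. The corresponding eigenline $K^{0,1}$ is a smooth subbundle, and it is involutive because it has rank one. So it defines a polarization. From $\ell\cong V^{0,1}\oplus N^{*1,0}$ we find that $N$ has degree $-1$ on the fibres. Now apply Theorem \ref{thm:down}.
\end{proof}

This treats spheres inside the complex locus and spheres that merely meet it in the same way, and it needs no nondegeneracy of the complex points.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of the neighbourhood theorem}

\subsubsection*{Strategy}

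We measure the failure of $W^{0,1}$ to lie in $L$ by an error tensor $\beta$. The polarization provides a chart in which $\beta$ has positive order. From then on, involutivity makes the leading term of $\beta$ closed, and the flow of a real section removes it. When a chart is fixed we write $L$ for $\Phi^{-1}L$.

\subsubsection*{The error tensor}

\begin{lem}\label{lem:proj}
In any chart, $\T X_\C=L\oplus C$ near $Z$, and the projection $\Pi$ onto $C$ preserves the filtration. For every section $s\in\cF^r$ of $C$ there is a unique real section $u$ with $\Pi u=s$, and $u\in\cF^r$.
\end{lem}
\begin{proof}
Along $Z$, both $L$ and $C$ induce subspaces of half dimension in the complexifications of $\tau$, $\tau^\perp/\tau$ and $\T X/\tau^\perp$. In the first they are $\ell$ and $V^{1,0}\oplus N^{*0,1}$. These are complementary, because $\ell\cap V_\C=V^{0,1}$ and $\ell/V^{0,1}=N^{*1,0}$. In the second they are $L_Y$ and $\overline{L_Y}$. In the third they are the annihilators of the first pair. Hence $L\cap C=0$, and $\Pi$ preserves the flag.

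Since $L$ contains no nonzero real vector, $\Pi\colon\T X\to C$ is an isomorphism of real bundles. By a dimension count it maps $\tau$ onto $\tau_\C\cap C$ and $\tau^\perp$ onto $\tau_\C^\perp\cap C$. Both claims about the filtration now follow from \eqref{eq:filt}.
\end{proof}

Define $\beta=\Pi|_{W^{0,1}}$, so that $v-\beta v\in L$ for $v\in W^{0,1}$. A chart is normal exactly when $\beta$ is flat. According to \eqref{eq:split}, $\beta$ has components
\[
\mu\in\Omega^{0,1}(W^{1,0}),\qquad \gamma\in\Omega^{0,1}(p^*\overline{L_Y}),\qquad \theta(v,v')=2\pr{\beta v,v'}.
\]
The isotropy of $L$ and $C$ makes $\theta$ skew, so $\theta\in\Omega^{0,2}$.

From now on $v,v',v''$ denote coordinate fields $\del_{\bar x}$ or $\del_{\bar w}$, and $|v|\in\{2,0\}$ is the degree of $v$. Since $\iota_vp^*H_Y=0$, the operator $\ad_v$ differentiates coefficients in the coordinate frame. We say that $\beta$ has \emph{order} at least $r$ if $\beta v\in\cF^{|v|+r}$ for all $v$. A term of weight $m$ in $\mu$, $\gamma$ or $\theta$ has order $2m$, $2m-1$ or $2m-2$, respectively. We write $\mu_r,\gamma_r,\theta_r$ for the terms of order exactly $r$.

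If $s\in\cF^j$ is a section of $W^{1,0}\oplus p^*\overline{L_Y}$, then
\begin{equation}\label{eq:dbar}
\br{v,s}=-\br{s,v}\equiv(\delbar s)(v)\mod\cF^{j+|v|-1}.
\end{equation}
For sections of $W^{1,0}$ this is an equality. For the lift $e$ of a section of $\overline{L_Y}$, the bracket $\br{v,e}$ is a section of $W_\C$ of degree $|v|$. The Leibniz rule then gives \eqref{eq:dbar}.

\subsubsection*{The first approximation}

\begin{lem}\label{lem:adapted}
Adapted charts exist, and any two are joined by a smooth path of adapted charts.
\end{lem}
\begin{proof}
We first choose a $\J$-invariant isotropic complement $K'$ of $\tau^\perp$ in $K^\perp$. The $\J$-invariant complements form a nonempty affine space. Fix a $\J$-invariant complement $N'$ of $K$ in $\tau$; it is dual to each of them. Given one, define a map $\rho$ from it to $N'$ by $\pr{\rho c,c'}=\pr{c,c'}$. The image of $1-\frac12\rho$ is $\J$-invariant and isotropic. This construction retracts the affine space onto the set of possible $K'$, which is therefore nonempty and smoothly path connected.

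The anchor maps $K'$ isomorphically onto a complement of $TZ$, and so identifies $K'$ with $N$. As $K'$ is dual to $\tau/K$, the $+i$-eigenbundle of $K'$ corresponds to $N^{0,1}$. Choose a tubular embedding $\varphi$ whose fibres are tangent to $\pi_T(K')$ along $Z$, and use it to identify neighbourhoods of $Z$ in $X$ and $M$.

Choose a two-form $B_0$ with $i^*B_0=-F$, and with $\iota_UB_0=-\xi$ for every $U+\xi\in K\oplus K'$. These conditions are compatible, because $K\oplus K'$ is isotropic and $K\subset\tau$. They determine $B_0$ at the points of $Z$. The closed form $p^*H_Y-H-dB_0$ pulls back to zero on $Z$. The radial homotopy operator therefore gives it a primitive $B_1$ that vanishes at the points of $Z$. Then $\varphi$ and $B=B_0+B_1$ form an adapted chart.

Conversely, an adapted chart determines such a bundle $K'=\Phi(N)$. Given two adapted charts, join their bundles by a path $K'_t$. Join their embeddings by tubular embeddings tangent to $\pi_T(K'_t)$, and construct $B_t$ as above. At each end, $B_t$ differs from the given form by a closed form vanishing at the points of $Z$. Adding the linear interpolation of these two differences gives the required path.
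\end{proof}

\begin{lem}\label{lem:start}
In an adapted chart, $\beta$ has order at least $1$.
\end{lem}
\begin{proof}
Since $\beta$ vanishes on $Z$, we have $\beta\del_{\bar w}\in\cF^2$. It remains to show that $\beta v\in\cF^3$ for $v=\del_{\bar x}$.

The bundle $\ell$ has a local frame consisting of the $\del_{\bar x}$ and of sections $dw+U$ with $U\in V_\C$. Extend one of these to a section $l$ of $L$. Because $K^{0,1}$ is involutive and $dw$ is holomorphic, the bracket
\[
\br{v-\beta v,l}=\br{v,l}+\br{l,\beta v}-2d\pr{\beta v,l}
\]
lies in $V_\C$ along $Z$. So does $\br{v,l}$. The term $\br{l,\beta v}$ vanishes on $Z$, since $\beta v$ does and $\pi_T(l)$ is tangent to $Z$. Hence $d\pr{\beta v,l}=0$ along $Z$.

Thus the first derivatives of $\beta v$ along $Z$ are orthogonal to $\ell$. They lie in $C$, so they are also orthogonal to $\tau_\C\cap C$. Therefore they lie in $\tau_\C^\perp$, which says that $\beta v\in\fm\cF^1=\cF^3$.
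\end{proof}

\subsubsection*{The inductive step}

\begin{lem}\label{lem:closed}
Let $\beta$ have order at least $r\geq1$. Then $\delbar\theta_r=0$. If $\theta_r=0$, then also $\delbar\mu_r=0$ and $\delbar\gamma_r=0$.
\end{lem}
\begin{proof}
Put $j=|v|+|v'|+r-2$, and let $\lambda=\br{v-\beta v,v'-\beta v'}$, a section of $L$. By Lemma \ref{lem:filt} we have $\lambda\in\cF^j$ and $\br{\beta v,\beta v'}\in\cF^{j+r}$. Hence
\begin{equation}\label{eq:lambda}
\lambda\equiv-\br{v,\beta v'}+\br{v',\beta v}-d(\theta(v,v'))\mod\cF^{j+1}.
\end{equation}
Twice the pairing of the right-hand side with $v''$ equals $-\delbar\theta(v,v',v'')$, and $\theta_r$ contributes its term of degree $j+|v''|-2$. On the other hand, $L$ is isotropic, so $\pr{\lambda,v''}=\pr{\lambda,\beta v''}$, and this has larger degree. Thus $\delbar\theta_r=0$.

If $\theta_r=0$, then all terms of \eqref{eq:lambda} that involve $\theta$ lie in $\cF^{j+1}$. By \eqref{eq:dbar},
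\[
\lambda\equiv-(\delbar\mu+\delbar\gamma)(v,v')\mod\cF^{j+1}.
\]
The projection $\Pi$ kills the left-hand side and fixes the right-hand side. So the latter lies in $\cF^{j+1}$, which is the second claim.
\end{proof}

\begin{lem}\label{lem:step}
Assume \eqref{eq:van}, and let $\beta$ have order at least $r\geq1$. Composing the chart with the time-one flows of two real sections in $\cF^{r+2}$, we can make the order at least $r+1$.
\end{lem}
\begin{proof}
Let $s$ be a section of $C$ of degree $r+2$. Let $u$ be the real section with $\Pi u=s$, and $G$ its time-one flow. By Lemma \ref{lem:flow}, $G$ acts along $Z$ as the identity on $\tau$, on $\tau^\perp/\tau$ and on $\T X/\tau^\perp$. So $\Phi G$ is again a chart.

Its error $\beta'$ is characterized by $G(v-\beta'v)\in L$, that is, by $\Pi G\beta'v=\Pi Gv$. On sections of $C$, the operator $\Pi G-1$ raises degrees. It follows from Lemma \ref{lem:flow} that $\beta'$ has order at least $r$, and that $\beta'v\equiv\beta v+\Pi\br{u,v}$ modulo $\cF^{|v|+r+1}$.

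Now $l=u-s$ is a section of $L$ in $\cF^{r+2}$. We have $\br{l,v}=\br{l,v-\beta v}+\br{l,\beta v}$, where the first term lies in $L$ and the second in $\cF^{|v|+2r}$. Therefore
\begin{equation}\label{eq:change}
\beta'v\equiv\beta v+\Pi\br{s,v}\mod\cF^{|v|+r+1}.
\end{equation}

Suppose first that $s$ lies in $W^{*0,1}$, so that $\br{s,v}=-\iota_vds$. For any section $c$, isotropy of $L$ gives $\pr{\Pi c,v'}=\pr{c,v'}-\pr{c-\Pi c,\beta v'}$. For $c=\br{s,v}$ the last term only affects $\theta'$ in orders above $r$. So \eqref{eq:change} gives $\theta'_r=\theta_r-\delbar s$. If $\theta_r\neq0$, its weight is $r/2+1\geq2$. By Lemmas \ref{lem:closed} and \ref{lem:dolb} we can therefore arrange that $\theta'_r=0$.

Having done so, take $s$ in $W^{1,0}\oplus p^*\overline{L_Y}$. By \eqref{eq:dbar} and \eqref{eq:change}, this keeps $\theta_r=0$ and subtracts $\delbar s$ from $\mu_r+\gamma_r$. These terms have weight at least $1$, and they are now closed by Lemma \ref{lem:closed}. Lemma \ref{lem:dolb} provides an $s$ that removes them. In each case the primitive has degree $r+2$, as required.
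\end{proof}

\subsubsection*{Proof of Theorem \ref{thm:normal}}

Start from an adapted chart and apply Lemma \ref{lem:step} for $r=1,2,\dots$, as Lemma \ref{lem:start} permits. The sections used at stage $r$ vanish along $Z$ to order at least $r/2$. So the Taylor series of the diffeomorphisms and two-forms of the successive charts stabilize in each order.

By Borel's lemma the limit is the Taylor series of a smooth pair $(\varphi,B)$. The closed form $\varphi^*(H+dB)-p^*H_Y$ is flat, and its radial primitive is flat too. Subtracting this primitive from $B$ gives a chart. The Taylor series of $\beta$ depends only on that of $(\varphi,B)$, so this chart is normal.

Given two normal charts, join them by adapted charts using Lemma \ref{lem:adapted}, and run the construction along the whole path. Every step is smooth in the parameter. At the two ends all the primitives are zero, because they depend linearly on the errors. Applying Borel's lemma with parameter to the accumulated correction gives a path of normal charts with the same ends. \qed

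\subsection{Proof of the flip theorem}

\subsubsection*{Extending tensors}

We work over an open set $U\subset Y$ with $X_\pm=U\times E_\pm$, and use the product splitting in \eqref{eq:split}. The bundles $W$ and $C$, and the action of $\C^*$, are then defined on both $X_-$ and $X_+$, and they agree on $U\times E^\circ$. Call a section of $\Lambda^kC$ \emph{formally holomorphic} if each term of its Taylor series is a fibrewise holomorphic section of $\Lambda^k(W^{1,0}\oplus p^*\overline{L_Y})$.

\begin{lem}\label{lem:extend}
A tensor defined off the zero sections extends flatly across $Z_-$ if and only if it extends flatly across $Z_+$. If $a\geq2$, a formally holomorphic section of $\Lambda^kC$ near $Z_-$ extends smoothly across $Z_+$, with the same Taylor series. Both statements hold with parameters.
\end{lem}
\begin{proof}
A tensor extends flatly across $Z_\pm$ exactly when its pullback under multiplication by $t$ is $O(t^j)$ for every $j$, with all derivatives, on compact subsets of $U\times E^\circ$. This condition is the same for both signs.

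Let $T$ be formally holomorphic, with Taylor series $\sum T_m$. The zero section of $E_+$ has complex codimension $a\geq2$. By Hartogs' theorem each $T_m$ extends to a fibrewise holomorphic section on $X_+$, still of weight $m$. The extension is smooth in $y$ by Cauchy's formula.

The squared norm $\nu$ of $\C^a\otimes\C^b$ is a smooth function on both $E_-$ and $E_+$. Let $\chi$ be a cut-off function equal to $1$ near $0$. After shrinking $U$, choose $\delta_m\to0$ so fast that the Borel sum
\[
T'=\sum_m\chi(\nu/\delta_m)\,T_m
\]
converges in $C^\infty$ on both $X_-$ and $X_+$. Then $T-T'$ is flat along $Z_-$, and so extends flatly across $Z_+$.
\end{proof}

\subsubsection*{Existence}

Fix a normal chart. By Lemma \ref{lem:proj}, $L$ is the graph of $\varepsilon=-\Pi|_{\overline C}\colon\overline C\to C$. We regard $\varepsilon$ as a section of $\Lambda^2C$.

We claim that $\varepsilon$ is formally holomorphic. Its components involving $W^{*0,1}$ are given by $\beta$, and so are flat. Let $l$ be one of $dx$, $dw$, or the lift of a section of $L_Y$. Up to flat terms, the section $\br{v-\beta v,l+\varepsilon l}$ of $L$ equals $\br{v,\varepsilon l}$, which is a section of $C$. So $\br{v,\varepsilon l}$ is flat, and the claim follows.

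By Lemma \ref{lem:extend}, $\varepsilon$ extends smoothly across $Z_+$. Hence $L$ extends to a maximal isotropic subbundle of $(\T X_+)_\C$. By continuity the local extensions agree and are involutive.

On $X_-$ the map $\varepsilon$ preserves the filtration, and $L$ induces $L_Y$ on $\tau^\perp/\tau$. In terms of weights, this says that the components of $\varepsilon$ in
\[
\Lambda^2W^{1,0},\qquad W^{1,0}\otimes p^*\overline{L_Y},\qquad \Lambda^2p^*\overline{L_Y}
\]
have weights at least $-1$, $0$ and $1$, respectively. The same bounds then hold on $X_+$. In particular the last component vanishes on $Z_+$.

We check that $L\cap\overline L=0$ along $Z_+$. There $W^{0,1}\subset L$, so an element of $L\cap\overline L$ is orthogonal to $W$. As an element of $L$ it therefore has the form $c+e+\varepsilon e$, with $c\in W^{0,1}$, $e\in L_Y$ and $\varepsilon e\in W^{1,0}$. Its conjugate has the same form. This forces $e\in L_Y\cap\overline{L_Y}=0$, and then $c=0$. So $L$ is a generalized complex structure on $M_+$.

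Let $V_+$ be the vertical bundle of $Z_+\to Y$, and put $\tau_+=V_+\oplus N^*Z_+$. The weight bounds show that $\varepsilon$ preserves the filtration of $X_+$. So $L$ meets $(\tau_+)_\C$ in half its dimension, and induces $L_Y$ on $\tau_+^\perp/\tau_+$. Thus $Z_+$ is a relative brane with $F=0$. Since $W^{0,1}\subset L$ up to flat terms, $V_+$ is a polarization, and it induces the holomorphic structure of $E_+$. The signature is therefore $(b,a)$.

\subsubsection*{Uniqueness}

Join two normal charts by a path of normal charts $\Phi_t$, and put $L_t=\Phi_t^{-1}L$. The transition $\Phi_1^{-1}\Phi_0$ need not extend across $Z_+$. We correct it by a symmetry of $(M,\J)$.

The infinitesimal automorphism $\Phi_t^{-1}\dot\Phi_t$ covers a vector field that vanishes on $Z$. It differs from the bracket with that vector field by the action of a closed two-form. This form pulls back to zero on $Z$, because $i^*B_t$ is constant. Using its radial primitive, we can write $\dot\Phi_t=\Phi_t\ad_{u_t}$ with $u_t$ real and zero on $Z$.

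The section $\Phi_tv$ lies in $L$ up to flat terms for every $t$. Differentiating in $t$, we find
\begin{equation}\label{eq:tangent}
\br{u_t,v}\in L_t\quad\text{up to flat terms.}
\end{equation}
Define $\alpha_t\in\Omega^{0,1}$ by $\alpha_t(v)=2\pr{u_t,v}$. Pairing \eqref{eq:tangent} with $v'$ shows that $\delbar\alpha_t$ is flat. All weights of $\alpha_t$ are at least $1$. By Lemma \ref{lem:dolb} and Borel's lemma, there are functions $f_t$ such that $\alpha_t-\delbar f_t$ is flat. We may take them smooth in $t$, zero on $Z$, and supported close to $Z$.

Let $\J_t$ be the structure with eigenbundle $L_t$, and consider the real section
\[
h_t=d\operatorname{Re}f_t-\J_t\,d\operatorname{Im}f_t .
\]
Then $h_t-df_t\in L_t$, so $\ad_{h_t}$ preserves $L_t$. Along $Z$, the section $h_t$ lies in $\tau$. Hence the compactly supported sections $\Phi_th_t$ generate automorphisms $\Psi_t$ of $(M,\J)$ that preserve $Z$. The composite $R_t=\Phi_t^{-1}\Psi_t\Phi_0$ satisfies
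\[
\dot R_t=-\ad_{u'_t}R_t,\qquad R_0=1,\qquad\text{where } u'_t=u_t-h_t .
\]

The section $u_t'$ still satisfies \eqref{eq:tangent}, and now $\pr{u'_t,v}$ is flat. In a local trivialization, let $s_t$ be its projection to $C$ along $L_t$. Since $v$ lies in $L_t$ up to flat terms, $s_t$ has the same two properties. So its $W^{*0,1}$-component is flat. Also $\br{v,s_t}$ is a section of $C$ that lies in $L_t$ up to flat terms, and so it is flat. Thus $s_t$ is formally holomorphic, and it extends across $Z_+$ by Lemma \ref{lem:extend}.

As $u'_t$ is the unique real section congruent to $s_t$ modulo $L_t$, it extends too. The condition $s_t\in\cF^2$ is a condition on weights, so it persists on $X_+$. By Lemma \ref{lem:proj} applied there, $u'_t$ lies in $\tau_+$ along $Z_+$, and so its anchor is tangent to $Z_+$. Hence $R_1$ extends to an automorphism of $\T X_+$ near $Z_+$. This means that $\Psi_1|_{M\setminus Z}$ extends to an isomorphism between the flips defined by $\Phi_0$ and $\Phi_1$. Theorem \ref{thm:flip} is proved. \qed

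\subsection{Proof of the contraction criterion}

Lemma \ref{lem:necessary} shows that i) implies ii).

Assume ii), choose a normal chart, and let $M'=M_+$ be given by Theorem \ref{thm:flip}. Here $X_+$ is a complex vector bundle over $Y$, and $X_-$ is its fibrewise blow-up. Since $Z_+=Y$ is a relative brane over itself, it is generalized Poisson. The fibrewise $(0,1)$-vectors of $X_+$ lie in $L$ up to flat terms. By Lemma \ref{lem:ideal}, the complex linear fibre coordinates generate $I_Y$. Therefore $M\to M'$ is the blow-up of Section \ref{sec:blowup}. The chart carries $(F,K)$ to $(0,V)$, so the given polarized relative brane is the one produced by Lemma \ref{lem:necessary}.

For uniqueness, let $M\to M''$ be any blow-up along $Y$ that induces this polarized relative brane. Apply Theorem \ref{thm:normal} to $Y\subset M''$, with $q$ the identity, to get a normal chart on the normal bundle of $Y$. By Lemma \ref{lem:ideal}, a neighbourhood of $Z$ in $M$ is identified with a neighbourhood of the exceptional divisor in the fibrewise blow-up of that bundle. So the chart lifts to a chart for $Z$.

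In a local trivialization, the error tensors of these two charts agree off the zero sections. By the first part of Lemma \ref{lem:extend}, the lifted chart is normal. The flip that it defines is $M''$. Hence $(M'',Y)\cong(M',Y)$ by Theorem \ref{thm:flip}, and Theorem \ref{thm:down} is proved. \qed

\end{document}
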